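# A Short Proof of the Cell-Probe Lower Bound for Succinct Dynamic Dictionaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Ambrosio, extending a theorem of Li, Liang, Yu and Zhou to large universes, showed that an always-correct dynamic dictionary with $n$ keys and $R$ redundant bits needs $2^{-26}\log(1+n/(R+1))$ expected amortized probes per operation. This rules out constant-time dynamic fusion nodes with $o(n)$ redundancy. The earlier proofs use two nested communication games. We give a short proof that resamples the input once and analyzes one guessing procedure. It improves the constant to $2^{-8}$ and removes the hypothesis $\log U\ge 2^{70}$.

## 1. Introduction

A dynamic dictionary maintains a set of at most $n$ keys from $[U]$ under insertions, deletions and membership queries. If its memory has $B$ bits, its *redundancy* is $R=B-\log\binom Un\ge0$. All logarithms are base two.

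**Previous results.**

- Li, Liang, Yu and Zhou [LLYZ, Theorem 1.2] proved that redundancy $R<n$ forces time $\Omega(\log(n/R))$ when $U=n^{1+\Theta(1)}$ and the word size is $w=\Theta(\log U)$.
- D'Ambrosio [DA, Theorem 1] proved the bound $2^{-26}\log(1+n/(R+1))$ for deterministic and Las Vegas dictionaries when $n^8\le U$, $\log U\ge2^{70}$, $w=\lceil\log U\rceil$ and $0\le R<n$. This answered a question of Kuszmaul, Liang and Zhou [KLZ] about fusion nodes. The proof follows the outer and inner communication games of [LLYZ] and repairs a conditioning step in them.
- Domingues [Dom] extended the companion bound of [LLYZ] for $R=\Omega(n)$ to large universes and simplified its proof. For $R<n$, he refers to [DA].

We prove D'Ambrosio's theorem in the same model and for the same input distribution, with fewer hypotheses and a better constant.

**Theorem 1.** *Let $n\ge1$, $U\ge\max\{4,n^8\}$ and $w=\lceil\log U\rceil$. For every always-correct deterministic or Las Vegas dictionary with redundancy $R\ge0$, the expected number $T$ of probes on the $4n$ random operations of Section 2 satisfies*
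$$\frac{T}{4n}\ \ge\ 2^{-8}\log\Bigl(1+\frac n{R+1}\Bigr).$$

The consequences in [DA] use this theorem as a black box, so they follow unchanged. In particular, a predecessor structure for $n=\lceil w^c\rceil$ keys of $w$ bits with $o(n)$ redundancy needs $\omega(1)$ time.

**What is new.** The contribution is the proof, which has two ideas.

1. Take a window of $2m$ insertions, and swap some between its two halves. There are $2^m$ ways to do this, and all lead to the same set. Given that set, the memory has at most $R$ bits of entropy. So the input has a *twin*: an identically distributed input that differs by many swaps but reaches exactly the same memory.
2. Suppose the two halves probe few common cells. Then replaying the twin lets us guess the keys of the original input with higher probability than their entropy allows.

The resulting inequality is linear in the probe counts, so we can simply take expectations and sum over a binary tree. Sections 2–4 contain the whole proof and use only basic properties of entropy. Section 5 compares it with the earlier proof and credits the ideas it retains.

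## 2. Model and hard input

We use the model of [DA]. The memory is a fixed list of cells, each of at most $w$ bits, with $B$ bits in total. A probe reads or writes one cell. Computation is free, but only the memory persists between operations, and its contents determine the stored set. In particular, **every update that changes the set makes at least one probe**. Queries are allowed to write.

A Las Vegas dictionary gives each operation a stream of random bits, independent of the input. On each valid operation sequence, it halts and is correct with probability one. There are finitely many valid sequences of length at most $4n$, so almost every choice of streams works for all of them at once. It suffices to prove the bound for each such choice and then average. We therefore assume that the dictionary is deterministic, and we allow its procedures to depend on the position of the operation in the sequence.

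**The input** (Distribution 1 of [LLYZ] and [DA]). Let
$$X=(d_1,\dots,d_n,a_1,\dots,a_n)$$
be a uniformly random sequence of $2n$ distinct keys. First insert the keys of $\{d_1,\dots,d_n\}$ in increasing order. Then, for $i=1,\dots,n$, perform *round $i$*:
$$\mathrm{Query}(d_i),\qquad \mathrm{Delete}(d_i),\qquad \mathrm{Insert}(a_i).$$

**Gibbs' inequality.** If $Y$ is a finite random variable and $q\ge0$ satisfies $\sum_y q(y)\le1$, then
$$H(Y)\le \mathbb E\log\frac1{q(Y)}.\tag{1}$$

## 3. The window lemma

**Lemma 2.** *Let $U\ge4n$, and fix a window of $2m$ consecutive rounds with $m\ge8R$. Let $t$ be the expected number of probes in the window, and let $I$ be the set of cells probed in both of its halves. Then*
$$\frac m4\log\frac Un\ \le\ 5t+2w\,\mathbb E|I|.$$

**Proof.** Renumber the rounds of the window as $1,\dots,2m$. Let $C_0,C_1,C_2$ be the memory contents at its start, middle and end, and let $K_0,K_1,K_2$ be the sets they store. Let $P$ be the set of cells probed in the first half.

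### Step 1: the twin

For each $i\le m$, we may swap $a_i$ with $a_{m+i}$. Let $O$ be the set of $2^m$ inputs obtainable from $X$ by such swaps. Choose the *twin* $X'$ uniformly among the inputs in $O$ that produce the same $C_2$ as $X$. Primes denote quantities in the run on $X'$.

We have resampled a uniform input within its class in a partition of all inputs, so **$X'$ has the same distribution as $X$**. The two runs share $C_0$, $C_2$ and the keys $d_i$. Let $\Delta=\{i\le m:a_i'\ne a_i\}$ be the set of swaps that turn $X$ into $X'$. We show that $\Delta$ is large.

By symmetry, $K_2$ is a uniform $n$-set. It is determined by $O$, and it is also determined by $C_2$. Hence
$$H(C_2\mid O)\le H(C_2\mid K_2)=H(C_2)-H(K_2)\le B-\log\binom Un=R.$$
Given $X$, the variables $\Delta$ and $X'$ determine each other. Therefore
$$H(\Delta)\ge H(X'\mid X)=H(X\mid O,C_2)=H(X\mid O)-H(C_2\mid O)\ge m-R\ge\tfrac78m.$$
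On the other hand, apply (1) with the distribution $q(\Delta)=(2/3)^m2^{-|\Delta|}$. Since $\log\frac32<\frac58$, this gives $H(\Delta)\le\frac58m+\mathbb E|\Delta|$. Thus
$$\mathbb E|\Delta|\ge m/4.\tag{2}$$

The two runs are related cell by cell:
$$C_1(z)\in\{C_0(z),\,C_1'(z)\}\qquad\text{for every }z\in P'\setminus(I\cup I').\tag{3}$$
Indeed, if $z\notin P$, then $C_1(z)=C_0(z)$. If $z\in P$, then both runs probe $z$ in the first half, so neither probes it in the second. In that case $C_1(z)=C_2(z)=C_1'(z)$.

### Step 2: a guessing procedure

Consider the tuple
$$Y=(K_1;\ a_1,\dots,a_m;\ d_1,\dots,d_m,\ a_{m+1},\dots,a_{2m}).$$
It consists of an $n$-set, $m$ distinct keys inside it, and $2m$ distinct keys outside it. The distribution of $X$ is invariant under permutations of $[U]$, so $Y$ is uniform over all such tuples. Since $2m\le n\le U/4$, there are at least $\binom Un(n/2)^m(U/2)^{2m}$ of them. Hence
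$$H(Y)\ge\log\binom Un+m\log(nU^2)-3m.\tag{4}$$

The following randomized procedure tries to guess $Y$. It knows the dictionary and the position of the window, but receives no information about $X$ or $X'$.

> **(a) Start.** Choose a uniformly random subset $Z$ of the cells. Fill these cells with random bits.
>
> **(b) Replay.** For $i=1,\dots,m$, do the following. Call a key $x$ a *candidate* if $\mathrm{Query}(x)$, run now as the query of round $i$, would answer "yes" without probing outside $Z$. Draw a uniform candidate $x_i$ and a uniform key $y_i\in[U]$. Execute round $i$ as $\mathrm{Query}(x_i)$, $\mathrm{Delete}(x_i)$, $\mathrm{Insert}(y_i)$.
>
> **(c) Repair.** For each cell probed by the executed rounds, choose uniformly among three actions: keep its value, restore its value from (a), or overwrite it with random bits. Then fill the cells outside $Z$ with random bits. Let $K$ be the set that the resulting memory represents.
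>
> **(d) Output.** Guess $K_1=K$ and $d_i=x_i$ for all $i\le m$. For each $i\le m$, toss a fair coin.
> - On heads, draw $u$ uniformly from $[U]$ and guess $(a_i,a_{m+i})=(y_i,u)$.
> - On tails, draw $u$ uniformly from $K$ and guess $(a_i,a_{m+i})=(u,y_i)$.

If a step is undefined, or an executed round leaves $Z$ or fails to halt, there is no output. Let $q(y)$ be the probability that the output is $y$, so that $\sum_yq(y)\le1$.

### Step 3: the probability of guessing correctly

Fix any possible pair $(X,X')$. We bound $q(Y)$ from below by describing one way to succeed: the procedure replays the first half of $X'$, and then repairs the memory into the middle state $C_1$ of $X$. Each probability below is conditional on the earlier choices being right.

**(a)** With probability $2^{-|P\cup P'|}$, the set $Z$ contains $P'$ and avoids $P\setminus P'$. Let $b$ be the total number of bits in $Z$. With probability $2^{-b}$, these bits agree with $C_0$.

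**(b)** Suppose that before round $i$, the contents of $Z$ agree with the twin's memory. A candidate's query runs identically on the twin's memory, where its answer is correct. So every candidate is one of the twin's $n$ current keys. Moreover, $d_i$ is a candidate, because its query probes only cells of $P'\subseteq Z$.

Thus $(x_i,y_i)=(d_i,a_i')$ with probability at least $1/(nU)$. The round then runs exactly as in the twin, stays inside $P'$, and preserves the agreement. All $m$ rounds go this way with probability at least $(nU)^{-m}$, and the cells they probe are then exactly $P'$.

**(c)** We want the memory to become $C_1$. There are three kinds of cells.

- Cells of $Z\setminus P'$ lie outside $P$ and still hold their $C_0$ values, so they are already right.
- Cells of $P'$ hold their $C_1'$ values. By (3), keeping or restoring is right for each of them outside $I\cup I'$. For each of the others, overwriting is right with probability at least $2^{-w}$.
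- Cells outside $Z$ are all filled correctly with probability $2^{-(B-b)}$.

So the memory becomes $C_1$, and hence $K=K_1$, with probability at least $3^{-|P'|}\,2^{-w|I\cup I'|}\,2^{-(B-b)}$.

**(d)** If $i\notin\Delta$, then $y_i=a_i$, and the pair is guessed correctly via heads with probability $1/(2U)$. If $i\in\Delta$, then $y_i=a_{m+i}$. Since $a_i\in K_1$, the pair is guessed correctly via tails with probability $1/(2n)$. All pairs are therefore right with probability at least $(2U)^{-m}(U/n)^{|\Delta|}$.

When we multiply these probabilities, $b$ cancels. For every possible $(X,X')$ we obtain
$$\log\frac1{q(Y)}\le B+m+m\log(nU^2)-|\Delta|\log\frac Un+|P|+|P'|\log6+w\bigl(|I|+|I'|\bigr).$$

Now take expectations. Since $X'$ is distributed as $X$, we have $\mathbb E|P'|=\mathbb E|P|\le t$ and $\mathbb E|I'|=\mathbb E|I|$. Combining with (1) and (4) gives
$$\mathbb E|\Delta|\cdot\log\frac Un\ \le\ R+4m+t\log12+2w\,\mathbb E|I|.$$
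The window contains $4m$ updates, so $4m\le t$ and $R\le m/8\le t/32$. Since $\frac1{32}+1+\log12<5$, the lemma follows from (2). ∎

## 4. Proof of Theorem 1

**Summing over windows.** Let $N$ be the largest power of two with $N\le n$, so that $N>n/2$. Build a complete binary tree whose leaves are the first $N$ rounds. Let $S_v$ be the set of cells probed in the rounds below node $v$.

An internal node $v$ with children $v_0,v_1$ is a window, and its set $I_v=S_{v_0}\cap S_{v_1}$ satisfies
$$|I_v|=|S_{v_0}|+|S_{v_1}|-|S_v|.$$
The sum over internal nodes telescopes to $\sum_{\text{leaves }v}|S_v|-|S_{\rm root}|$, which is at most the total number of probes. Hence $\sum_v\mathbb E|I_v|\le T$.

Let $L\le\log n$ be the number of values $m\in\{1,2,4,\dots\}$ with $8R\le m\le n/2$. For each such $m$, the tree has $N/(2m)$ disjoint windows of $2m$ rounds, and their values of $t$ sum to at most $T$. The hypothesis on $U$ implies $U\ge4n$, so Lemma 2 applies to all of them. Summing over these $L$ levels and using $N/8\ge n/16$ gives
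$$\frac{nL}{16}\log\frac Un\ \le\ (5L+2w)\,T.\tag{5}$$

**The constant.** If $L\ge1$, then $n\ge2$ and $\log U\ge8$. The hypotheses then give
$$\log\frac Un\ge\frac78\log U,\qquad L\le\frac18\log U,\qquad w\le\frac98\log U.$$
So (5) yields $nL\le\frac{16\cdot23}{7}T\le53T$. This also holds trivially if $L=0$. In addition, $T\ge3n$, because the sequence has $3n$ updates. Together,
$$n(L+6)\le55\,T.$$

Let $m_0$ be the power of two with $8(R+1)\le m_0<16(R+1)$. By the definition of $L$, the $L+1$ numbers $m_0,2m_0,\dots,2^Lm_0$ cannot all be at most $n/2$. Thus $n<2^{L+1}m_0<2^{L+5}(R+1)$, and
$$\log\Bigl(1+\frac n{R+1}\Bigr)\le L+6\le\frac{55\,T}{n}\le2^8\cdot\frac T{4n}.\qquad∎$$

**Remark.** Inequality (5) holds for every word size and every $U\ge4n$. If also $U\ge n^{1+\varepsilon}$ for a fixed $\varepsilon>0$, and $w=O(\log U)$, it gives $T=\Omega(nL)$. As above, this implies $T/n=\Omega(\log(1+n/(R+1)))$. So the same proof covers the polynomial universes of [LLYZ, Theorem 1.2].

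## 5. Comparison and credit

The table shows what replaces each part of the proof in [DA].

| Proof in [DA], following [LLYZ] | This proof |
|---|---|
| Outer game with qualified and neighboring families, three estimates and adaptive Kraft coding | The entropy calculation for (2) |
| Inner game for each intersection size, a check that its distribution matches the outer game, and a union bound over alternative executions | One twin, distributed as the input, and one guessing procedure |
| Conditioning on consistency, with probe caps and Markov's inequality | Linearity of expectation |
| Coded separator, address masks and four binomial estimates | Uniform random choices and the count (4) |
| Padded $2^{64}$-ary hierarchy, with separate probe-heavy and cost-heavy cases | One telescoping sum over a binary tree |

The earlier argument shows that, with good probability, *every* distant alternative execution is inconsistent with the true one. That requires an exponentially small probability bound, and proving it requires conditioning on a rare event. We instead sample one alternative that reaches the same memory by construction. Its expected costs equal those of the true input, so the conditioning problem repaired in [DA] never arises.

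Several ideas are retained from earlier work. The hard distribution and the bound $H(C_2\mid K_2)\le R$ come from [LLYZ]. So does the idea of using $B$ bits to describe part of an old memory state and part of a new one, while queries recover the deleted keys. The random set $Z$ plays the role of the Bloomier-style separators [CKRT] in the earlier proofs. Charging shared cells to the nodes of a tree is the information-transfer method of Pătraşcu and Demaine [PD]. Taking a conditionally independent copy is a standard device in information theory; see, for example, [ZY].
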